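\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}

\title{A short proof of the characterization of one-sided error testability in bounded degeneracy graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lachish, Levi, Newman and Reidl determined the finite families $\calF$ of connected graphs for which $\calF$-freeness of a $p$-degenerate graph can be tested with one-sided error and a constant number of random neighbor queries. Their criterion is stated in terms of generalized cacti, which are graphs glued together from pieces of a member of $\calF$.

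We give a short, self-contained proof of their theorem. The upper bound rests on one cleaning lemma for edge-disjoint copies of a graph, after which a cactus can be found greedily, one edge at a time. It needs no division of the vertices into heavy and light, no random coloring and no auxiliary random process. The lower bound is a single application of the birthday bound.
\end{abstract}

\section{Introduction}

A tester for a graph property looks at a small random part of a graph and has to tell whether the graph has the property or is far from having it. It has \emph{one-sided error} if it never rejects a graph with the property. A basic question in any model of access is which properties have such a tester with a number of queries that does not grow with the graph.

For dense graphs, the setting of Goldreich, Goldwasser and Ron~\cite{GGR98}, this question is well understood~\cite{AS08}. For sparse graphs the answer depends on the class of inputs. If the degrees are bounded~\cite{GR02}, a forbidden connected subgraph is found by searching a ball around a random vertex. Czumaj and Sohler~\cite{CS19} studied graphs of unbounded degree in the \emph{random neighbor} model, where a query at a vertex returns one of its neighbors at random. They showed that $H$-freeness is testable for every $H$ on every class that excludes a minor.

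On the larger class of $p$-degenerate graphs this is false already for the $4$-cycle~\cite{ELR24}. Lachish, Levi, Newman and Reidl~\cite{LLNR26} found the exact boundary. They associate a class of \emph{generalized cacti} with each triple $(H,I,D)$, where $H$ is a forbidden graph, $I$ is an independent set of $H$, and $D$ is a transitively closed digraph on $I$. Their main theorem says that $\calF$-freeness is testable exactly when each of these classes has a cactus containing a member of $\calF$.

\subsection{Our results}

We give a simpler proof of this theorem in its full generality (Theorem~\ref{thm:main}). The proof has three parts and uses no outside results.
\begin{itemize}
\item \textbf{Lower bound.} On the hard instance of~\cite{LLNR26}, the answers to any tester can be generated from a stream of random numbers. Until a number repeats, the tester sees only a part of a cactus (Lemma~\ref{lem:lb}). This one event replaces the three bad events of~\cite{LLNR26}, and no reduction to canonical testers is needed.
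\item \textbf{Cleaning.} Every large family of edge-disjoint copies of $H$ in a $p$-degenerate graph has a large subfamily with an extension property at \emph{each} of its vertices (Lemma~\ref{lem:clean}).
\item \textbf{Greedy search.} Given the extension property, each query supplies the next edge of a prescribed cactus with constant probability (Lemma~\ref{lem:greedy}).
\end{itemize}
The main saving is in the last two parts. The upper bound in~\cite[Section~4.3]{LLNR26} makes the roles of heavy vertices consistent by a random coloring, finds a gap among $2k+1$ degree thresholds, and separates good hubs from bad ones. It then analyzes an ideal process on copies and simulates this process by a breadth-first search, using rejection sampling and a Chernoff bound. None of these steps appears here.

\subsection{Technical Overview}

Call the vertices of $H$ \emph{roles}. In a family of copies of $H$, a pair of roles $(u,v)$ is \emph{locked} if the vertex playing $u$ determines the vertex playing $v$. In~\cite{LLNR26} the set $I$ is chosen first, from the degrees in the input graph, and locking is then studied inside $I$. We reverse the order. We lock as many pairs of roles as we can afford, and \emph{define} $I$ as the set of roles that do not determine the whole copy. That $I$ is independent, and that the other roles are played by vertices of small degree, are then consequences.

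A query at a vertex $x$ playing $u$ can fail in two ways. It may return an edge that belongs to none of the copies in which $x$ plays $u$. Or it may lead to a copy that runs into a vertex we have already used. We give each pair $(u,x)$ a \emph{quota} of copies that is large enough to absorb both failures, and we keep deleting the copies at any pair that is below its quota. Since no further pair of roles can be locked cheaply, the quotas add up to at most half of the family, so half of the family survives. There are then no exceptional vertices, and the analysis of the tester is a product of conditional probabilities.

\subsection{Related work}

The theorem, the notion of a generalized cactus and the hard instance are due to~\cite{LLNR26}, which contains the only earlier proof that we know. From the same paper we take the loop that locks pairs of roles, the reduction to cacti with one fresh petal, and the use of a birthday argument.

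Passing to edge-disjoint copies, and pruning them until each remaining vertex keeps a constant fraction of its degree, goes back to Czumaj and Sohler~\cite{CS19}. Humeau, Kant\'e, Mock, Picavet and Vigny~\cite{HKMPV26} state this pruning for degenerate graphs, and it accounts for the first term of our quota. They, and also Awofeso, Greaves, Lachish, Levi and Reidl~\cite{AGLLR25}, extend the testability of $H$-freeness to classes of bounded expansion. All these papers use a bounded random search as the tester, as we do.

The cleaning lemma is also in the spirit of F\"uredi's delta-system lemma~\cite{Fur83}, which finds in any uniform set system a constant fraction of the sets in which every pairwise intersection is the kernel of a large sunflower. What we add is the application of locking to all roles, the combined quota, and the shorter analysis of both bounds.

\section{Preliminaries and Notations}

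Graphs are finite and simple, and $[m]=\{1,\ldots,m\}$. A graph is \emph{$p$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $p$. Such a graph on $n$ vertices has at most $pn$ edges. Throughout, $\calF$ is a finite family of connected graphs, each having at least one edge and at most $k$ vertices. A graph is \emph{$\calF$-free} if none of its subgraphs is isomorphic to a member of $\calF$. For $\eps\in(0,1]$, an $n$-vertex graph is \emph{$\eps$-far} from $\calF$-freeness if making it $\calF$-free takes more than $\eps n$ edge deletions.

\paragraph{Testers.}
A tester knows $n$, $p$ and $\eps$, and its input is a $p$-degenerate graph $G$ whose vertices are named by $[n]$. It may query any vertex, adaptively, and receives an independent, uniformly random neighbor of it (or nothing, if the vertex is isolated). A vertex is \emph{seen} once it has been queried or returned, and an edge is seen once a query at one end has returned the other. A \emph{one-sided $\eps$-tester} accepts $\calF$-free inputs with probability $1$ and rejects $\eps$-far inputs with probability at least $2/3$. We call $\calF$-freeness \emph{one-sided testable} if for each $\eps$ there is such a tester whose number of queries is bounded independently of $n$.

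\paragraph{Packings.}
A \emph{copy} of $H$ in $G$ is an injection $\phi:V(H)\to V(G)$ that maps edges to edges. A \emph{packing} is a family $\calK$ of copies of $H$, no two of which share an edge. For a role $u\in V(H)$ and a vertex $x\in V(G)$, the \emph{fiber} of $\calK$ at $(u,x)$ is
\[
\calK(u,x):=\{\phi\in\calK:\ \phi(u)=x\}.
\]
If $uv\in E(H)$, then distinct members of this fiber send $v$ to distinct neighbors of $x$.

\section{Testing $\calF$-freeness for a family $\calF$ of forbidden subgraphs}

\subsection{Generalized cacti}\label{sec:cacti}

Let $H\in\calF$ and let $I\subseteq V(H)$ be independent. An \emph{$I$-component} is the subgraph of $H$ induced by a component of $H-I$ together with its neighbors in $I$. Every role and every edge of $H$ lies in some $I$-component. An $I$-component that contains a role outside $I$ contains all the edges at that role.

Let $D=(I,E_D)$ be a transitively closed digraph. The set of roles \emph{determined} by a role $u$ is
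\[
U(u):=\begin{cases}\{u\}\cup\{v:(u,v)\in E_D\}&\text{if }u\in I,\\ V(H)&\text{if }u\notin I.\end{cases}
\]
These sets satisfy
\begin{equation}\label{eq:preorder}
u\in U(u),\qquad\text{and}\qquad U(v)\subseteq U(u)\ \text{ whenever }v\in U(u).
\end{equation}

\begin{definition}[generalized cactus~\cite{LLNR26}]\label{def:cactus}
A \emph{construction} for $(H,I,D)$ is a finite sequence of steps $(\lambda_i,C_i)$. Here $C_i$ is an $I$-component and $\lambda_i$ is an injective map on $V(H)$, called a \emph{list}. The graph $P_i:=\lambda_i(C_i)$ is the \emph{petal} of step $i$. An entry $\lambda_i(v)$ is \emph{new} if it occurs in no earlier list. Each step $i$ must be of one of two kinds.
\begin{itemize}
\item \emph{Fresh:} every entry of $\lambda_i$ is new.
\item \emph{Attached:} for some $j<i$ and $u\in I\cap V(C_i)$, the entry $\lambda_j(u)$ is a vertex of an earlier petal, $\lambda_i$ agrees with $\lambda_j$ on $U(u)$, and the remaining entries of $\lambda_i$ are new.
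\end{itemize}
The union of the petals is an \emph{$(H,I,D)$-generalized cactus}.
\end{definition}

\begin{remark}
In~\cite{LLNR26} the set $I$ comes with an enumeration, and a list has entries only for the roles in $I$. The enumeration is just notation. Our additional entries are always new, so they merely name the other vertices of the petal. The two definitions therefore give the same graphs.
\end{remark}

For example, let $H$ be the $4$-cycle and let $I=\{a,c\}$ be two opposite roles, so that petals are paths with two edges. If $E_D=\emptyset$, every cactus is a forest. If $(a,c)\in E_D$, a second petal attached at $a$ shares both ends with the first and closes a $4$-cycle.

\begin{theorem}[main theorem of~\cite{LLNR26}]\label{thm:main}
Let $\calF$ be a finite family of connected graphs that have at least one edge and at most $k$ vertices, and let $p\ge k-1$. The following are equivalent.
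\begin{enumerate}
\item[(i)] $\calF$-freeness is one-sided testable on $p$-degenerate graphs.
\item[(ii)] For each $H\in\calF$, each nonempty independent set $I\subseteq V(H)$ and each transitively closed digraph $D$ on $I$, there is an $(H,I,D)$-generalized cactus that has a member of $\calF$ as a subgraph.
\end{enumerate}
\end{theorem}

\subsection{The lower bound}

Fix a triple $(H,I,D)$ and an integer $m\ge2$. The graph $G_m$ has a vertex $(v,a)$ for each role $v$ and each $a\in[m]^{U(v)}$. For each \emph{index} $\alpha\in[m]^{V(H)}$ put
\[
\phi_\alpha(v):=\big(v,\alpha|_{U(v)}\big).
\]
The edges of $G_m$ are the pairs $\phi_\alpha(u)\phi_\alpha(v)$, over all indices $\alpha$ and all $uv\in E(H)$.

Let $n$ be the number of vertices of $G_m$. Every edge has an end whose role is outside $I$. This end records all of $\alpha$, so the copies $\phi_\alpha$ form a packing, of size $m^{|V(H)|}\ge n/k$. It also has degree at most $k-1$. Hence $G_m$ is $(k-1)$-degenerate, and it is $\eps$-far from $\calF$-freeness for every $\eps<1/k$.

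\begin{lemma}[lower bound]\label{lem:lb}
Suppose that all $(H,I,D)$-generalized cacti are $\calF$-free. Let $p\ge k-1$ and $\eps<1/k$. Then a one-sided $\eps$-tester for $p$-degenerate graphs on $n=|V(G_m)|$ vertices needs at least $\sqrt m/(2k)$ queries.
\end{lemma}

\begin{proof}
Run a $q$-query tester on $G_m$, named by a uniformly random bijection with $[n]$. We reveal the names only when they are needed. If the tester queries an unused name, we sample uniform vertices until one is unseen, and give it that name. If an unseen vertex is returned, it gets a uniformly random unused name. Vertices and neighbors are sampled as follows.
\begin{itemize}
\item[(V)] \emph{A uniform vertex.} Pick a role $u$ with probability $m^{|U(u)|}/n$, draw all coordinates of an index $\alpha$, and take $\phi_\alpha(u)$.
\item[(N)] \emph{A uniform neighbor of $x=(u,a)$.} Pick a uniform neighbor $v$ of $u$ in $H$, extend $a$ to an index $\alpha$ by drawing the coordinates outside $U(u)$, and take $\phi_\alpha(v)$.
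\end{itemize}
Rule (N) is correct because each edge at $x$ comes from exactly one pair $(v,\alpha)$. We read the drawn coordinates, in order, from a stream of independent uniform elements of $[m]$. Let $\calB$ be the event that two of the first $2kq$ numbers in the stream are equal, so that $\Pr[\calB]\le2k^2q^2/m$.

Suppose that $\calB$ does not occur. We maintain a construction whose lists are copies $\phi_\alpha$ and whose cactus contains everything seen. The point is that $\phi_\alpha(w)$ records $\alpha_w$. So if $\alpha_w$ has just been drawn, then $\phi_\alpha(w)$ is unseen and occurs in no earlier list. In particular the first attempt at (V) always succeeds, and each query uses at most $2k$ numbers.

After (V), add the fresh step $(\phi_\alpha,C)$, where $C$ is an $I$-component containing $u$. For (N), the queried vertex $x$ lies in some petal $P_j$. If $u\notin I$, then $P_j$ already contains all edges at $x$. If $u\in I$, add the step $(\phi_\alpha,C)$, where $C$ is the $I$-component containing $uv$. Both $\phi_\alpha$ and $\lambda_j$ send $u$ to $x$, so by~\eqref{eq:preorder} they agree on $U(u)$. The coordinates outside $U(u)$ have just been drawn, so the other entries of $\phi_\alpha$ are new. This is therefore an attached step, and its petal contains the returned edge.

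Thus, outside $\calB$, the seen edges form an $\calF$-free graph on $[n]$. This graph is $p$-degenerate, and as an input it would give the same answers with positive probability, so a one-sided tester must accept. It follows that $2/3\le\Pr[\calB]\le2k^2q^2/m$, and hence $q\ge\sqrt m/(2k)$.
\end{proof}

\subsection{The upper bound}

\paragraph{Cleaning a packing.}
The first lemma produces the triple $(H,I,D)$ that describes the input. Its part (b) is the extension property.

\begin{lemma}[cleaning]\label{lem:clean}
Let $G$ be a $p$-degenerate graph on $n$ vertices, and let $\calK_0$ be a packing of at least $\gamma n$ copies of $H\in\calF$ in $G$, where $0<\gamma\le1$. Let $M\ge p\ge1$, and put
\[
R:=4k^2M,\qquad \beta:=\frac{\gamma}{8kp\,R^{k^2}}.
\]
There are a packing $\calK\subseteq\calK_0$ with $|\calK|\ge\beta n$, a possibly empty independent set $I\subseteq V(H)$, and a transitively closed digraph $D$ on $I$, such that every nonempty fiber $\calK(u,x)$ has the following properties.
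\begin{enumerate}
\item[(a)] All its members agree on $U(u)$.
\item[(b)] For every set $S$ of at most $M$ vertices of $G$, at least $\beta\deg(x)$ of its members send all roles outside $U(u)$ to vertices outside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Locking.} Call $(u,v)$ \emph{locked} in a packing if any two members that agree on $u$ also agree on $v$. A locked pair stays locked in subfamilies. Start from $\calK_0$. While some unlocked pair is locked in a subfamily with at least a $1/R$ fraction of the current copies, move to that subfamily. After at most $k^2$ moves we stop at a packing $\calK_1$ with $|\calK_1|\ge\gamma n/R^{k^2}=8kp\beta n$.

Let $U(u)$ be the set of roles $v$ such that $(u,v)$ is locked in $\calK_1$. These sets satisfy~\eqref{eq:preorder}. Let $I:=\{u:U(u)\ne V(H)\}$, and let $E_D$ consist of the locked pairs of distinct roles in $I$. By~\eqref{eq:preorder}, $D$ is transitively closed and $U(u)\subseteq I$ for $u\in I$. So the sets $U(u)$ are those that Section~\ref{sec:cacti} assigns to $I$ and $D$. Property (a) holds in every subfamily of $\calK_1$.

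\emph{Quotas.} For $v\notin U(u)$ and $x\in V(G)$, let
\[
\mu_{uv}(x):=\max_{y\in V(G)}\big|\{\phi\in\calK_1:\ \phi(u)=x,\ \phi(v)=y\}\big|.
\]
Choosing a maximizing $y$ for each $x$ gives a subfamily of size $\sum_x\mu_{uv}(x)$ in which $(u,v)$ is locked. Since no move is available, $\sum_x\mu_{uv}(x)<|\calK_1|/R$. Define the \emph{quota} of $(u,x)$ by
\[
t(u,x):=\beta\deg(x)+M\sum_{v\notin U(u)}\mu_{uv}(x).
\]
Then
\[
\sum_{u,x}t(u,x)\le 2kp\beta n+\frac{k^2M}{R}\,|\calK_1|\le\frac{|\calK_1|}{2}.
\]

Keep the quotas fixed. Starting from $\calK_1$, while the current packing has a nonempty fiber that is smaller than its quota, delete all copies in that fiber. This happens at most once for each $(u,x)$, so the final packing $\calK$ has $|\calK|\ge|\calK_1|/2\ge\beta n$. A nonempty fiber $\calK(u,x)$ has at least $t(u,x)$ members. For each $v\notin U(u)$, at most $M\mu_{uv}(x)$ of them send $v$ into $S$. At least $\beta\deg(x)$ members remain, which proves (b).

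\emph{Independence of $I$.} Suppose that $uv\in E(H)$ with $u,v\in I$. If $v\in U(u)$, then two members of $\calK_1$ that agree on $u$ share an edge and are equal, contrary to $u\in I$. So $v\notin U(u)$, and likewise $u\notin U(v)$. The edges $\phi(u)\phi(v)$ with $\phi\in\calK$ form a nonempty subgraph of $G$. It has a vertex $x$ whose set $S$ of neighbors in the subgraph has size at most $p\le M$. By symmetry, assume that $x=\phi(u)$ for some $\phi\in\calK$. Then every member of $\calK(u,x)$ sends $v$ into $S$, contradicting (b).
\end{proof}

\paragraph{Finding a cactus.}
A \emph{search with $T$ rounds} starts from a uniformly random vertex. In each round it makes one query at every vertex reached so far. The number of such vertices at most doubles in a round, so the search makes fewer than $2^T$ queries.

\begin{lemma}[greedy search]\label{lem:greedy}
In the setting of Lemma~\ref{lem:clean}, consider a construction for $(H,I,D)$ with at most $N$ steps, of which only the first is fresh. Suppose that $M\ge kN$. Then a search with $T=k^2N$ rounds sees a copy of its cactus with probability at least $\beta^{T+1}$.
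\end{lemma}

\begin{proof}
We choose copies $\phi_1,\phi_2,\ldots\in\calK$, one for each step $(\lambda_i,C_i)$. We maintain that $\lambda_i(v)\mapsto\phi_i(v)$ is a well-defined injection on the entries of the lists handled so far, and that the search has seen $\phi_i(C_i)$ for each of these steps. At the end, this injection embeds the cactus in the seen graph. In each round we watch a single query, and we show that it succeeds with probability at least $\beta$ whatever happened before.

If $z\notin I$, then by (a) a fiber $\calK(z,x)$ has at most one member. Together with (b) for $S=\emptyset$, this gives
\begin{equation}\label{eq:light}
\deg(\phi(z))\le1/\beta\qquad\text{for all }\phi\in\calK\text{ and }z\notin I.
\end{equation}

\emph{Entering the first petal.} Fix $z\in V(C_1)\setminus I$. The vertices $\phi(z)$ with $\phi\in\calK$ are distinct, and there are at least $\beta n$ of them. So with probability at least $\beta$ the search starts at $\phi_1(z)$ for some $\phi_1\in\calK$.

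\emph{Entering a later petal.} Let step $i$ be attached, with $j$ and $u$ as in Definition~\ref{def:cactus}. Since $\lambda_j(u)$ lies in an earlier petal, $x:=\phi_j(u)$ has been seen. Let $S$ be the set of at most $kN$ vertices used by $\phi_1,\ldots,\phi_{i-1}$. Fix a neighbor $z$ of $u$ in $C_i$, and note that $z\notin I$. The copies that (b) provides for $\calK(u,x)$ and $S$ send $z$ to at least $\beta\deg(x)$ distinct neighbors of $x$. So with probability at least $\beta$, the next query at $x$ returns $\phi_i(z)$ for one such copy $\phi_i$. On $U(u)$, the list $\lambda_i$ agrees with $\lambda_j$, and $\phi_i$ agrees with $\phi_j$ by (a). On the other roles, the entries of $\lambda_i$ are new and the values of $\phi_i$ avoid $S$. Hence the injection extends to $\lambda_i$.

\emph{Completing a petal.} In both cases the search has reached $\phi_i(z)$ for some $z\in V(C_i)\setminus I$. The graph $C_i-I$ is connected and meets every edge of $C_i$. We can therefore order the edges of $C_i$ so that each has an end outside $I$ that is $z$ or lies on an earlier edge. Spend one round on each edge, watching the query at the image of that end. By~\eqref{eq:light}, it returns the image of the other end with probability at least $\beta$.

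A petal takes at most $1+\binom k2\le k^2$ rounds. So we need at most $T+1$ successes, counting the choice of the start vertex, and each has conditional probability at least $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (ii) fails for some triple, then Lemma~\ref{lem:lb} with $m\to\infty$ shows that (i) fails.

Assume (ii). Its conclusion also holds for $I=\emptyset$, since then one petal is a copy of $H$. For each triple $(H,I,D)$, fix a construction whose cactus contains a member of $\calF$. We may assume that only its first step is fresh. Indeed, linking each attached step $i$ to its step $j$ splits the steps into trees rooted at the fresh steps, and lists in different trees have no common entry. So the steps of each tree form a construction on their own, and a connected subgraph of the cactus lies in the petals of one tree.

There are finitely many triples, so the fixed constructions have at most $N$ steps for some $N$ that depends only on $\calF$. Put
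\[
M:=\max\{p,kN\},\qquad T:=k^2N,\qquad \gamma:=\frac{\eps}{k^2|\calF|},
\]
and let $\beta$ be as in Lemma~\ref{lem:clean}. The tester runs $\lceil2\beta^{-T-1}\rceil$ independent searches with $T$ rounds, and it rejects if the seen edges contain a member of $\calF$. It never rejects an $\calF$-free graph, and its number of queries does not depend on $n$.

Let $G$ be $p$-degenerate and $\eps$-far from $\calF$-freeness. Take a maximal family of edge-disjoint copies of members of $\calF$ in $G$. Deleting their edges makes $G$ $\calF$-free, so the family has more than $\eps n/k^2$ copies. Hence some $H\in\calF$ has a packing of size at least $\gamma n$. Lemma~\ref{lem:clean} gives a triple $(H,I,D)$. By Lemma~\ref{lem:greedy}, applied to the construction fixed for this triple, each search sees a member of $\calF$ with probability at least $\beta^{T+1}$. The tester therefore rejects with probability at least $1-e^{-2}>2/3$.
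\end{proof}

\section{Further Discussion}

\begin{enumerate}
\item For fixed $\calF$ we have $1/\beta=O(p^{k^2+1}/\eps)$, so the tester makes a number of queries polynomial in $p/\eps$. As in~\cite{LLNR26}, the upper bound holds for all $p\ge1$.

\item Lemma~\ref{lem:lb} gives a lower bound of $\Omega(n^{1/(2|V(H)|)})$ queries for infinitely many $n$. The exponent $1/(2|I|+2)$ of~\cite{LLNR26} comes from the same proof if an index keeps only its coordinates in $I\cup\{z_0\}$, for one fixed role $z_0\notin I$. The coordinate $z_0$ is drawn in every step of the construction and is recorded by every vertex whose role is outside $I$, so these entries are still new.

\item The criterion of~\cite[Theorem~1]{LLNR26} follows quickly: for a $2$-connected graph $H$ and $p\ge|V(H)|-1$, $H$-freeness is one-sided testable if and only if no independent set separates $H$. If none does, then for every $I$ the only $I$-component is $H$, and one petal suffices. If $I$ separates $H$, take $E_D=\emptyset$. Each petal then meets the union of the earlier ones in at most one vertex, so a $2$-connected subgraph of a cactus lies inside a single petal. A petal has fewer vertices than $H$, so all these cacti are $H$-free.
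\end{enumerate}

\begin{thebibliography}{HKMPV26}

\bibitem[AGLLR25]{AGLLR25}
C.~Awofeso, P.~Greaves, O.~Lachish, A.~Levi and F.~Reidl.
A sufficient condition for characterizing the one-sided testable properties of families of graphs in the Random Neighbour Oracle Model.
arXiv:2511.19027, 2025.

\bibitem[AS08]{AS08}
N.~Alon and A.~Shapira.
A characterization of the (natural) graph properties testable with one-sided error.
\emph{SIAM Journal on Computing}, 37(6):1703--1727, 2008.

\bibitem[CS19]{CS19}
A.~Czumaj and C.~Sohler.
A characterization of graph properties testable for general planar graphs with one-sided error (It is all about forbidden subgraphs).
In \emph{FOCS}, 2019. arXiv:1909.10647.

\bibitem[ELR24]{ELR24}
T.~Eden, R.~Levi and D.~Ron.
Testing $C_k$-freeness in bounded-arboricity graphs.
In \emph{ICALP}, 2024.

\bibitem[F\"ur83]{Fur83}
Z.~F\"uredi.
On finite set-systems whose every intersection is a kernel of a star.
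\emph{Discrete Mathematics}, 47:129--132, 1983.

\bibitem[GGR98]{GGR98}
O.~Goldreich, S.~Goldwasser and D.~Ron.
Property testing and its connection to learning and approximation.
\emph{Journal of the ACM}, 45(4):653--750, 1998.

\bibitem[GR02]{GR02}
O.~Goldreich and D.~Ron.
Property testing in bounded degree graphs.
\emph{Algorithmica}, 32(2):302--343, 2002.

\bibitem[HKMPV26]{HKMPV26}
S.~Humeau, M.~M. Kant\'e, D.~Mock, T.~Picavet and A.~Vigny.
Testing $H$-freeness on sparse graphs, the case of bounded expansion.
In \emph{STACS}, 2026. arXiv:2511.10230.

\bibitem[LLNR26]{LLNR26}
O.~Lachish, A.~Levi, I.~Newman and F.~Reidl.
A characterization of one-sided error testable graph properties in bounded degeneracy graphs.
arXiv:2604.04466, 2026.

\end{thebibliography}

\end{document}
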